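# A short proof of the uniform Sobolev resolvent estimates on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Shao–Yao uniform $L^p\to L^q$ resolvent estimate for the Laplacian on a compact manifold, in its full range and including both endpoints. Like the original proof, ours starts from Sogge's spectral cluster bounds. From there it uses only the resolvent identity, Green's formula, Hölder's inequality, and textbook size estimates for the heat kernel and the Euclidean fundamental solution. The deduction involves no wave equation, microlocal analysis, stationary phase, oscillatory integral theorem or Christ–Kiselev lemma.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $n\ge3$. Put
$$q_c=\frac{2(n+1)}{n-1},\qquad\text{so that}\qquad q_c'=\frac{2(n+1)}{n+3}.$$

**Theorem** (Shao–Yao [SY, Theorem 1.2]). *Let $\frac1p-\frac1q=\frac2n$, $p\le q_c'$ and $q\ge q_c$. There is a constant $C=C(M,g,p)$ such that*
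$$\|u\|_{L^q(M)}\le C\,\|(\Delta_g+z^2)u\|_{L^p(M)}$$
*for all $u\in C^\infty(M)$ and all $z=\lambda+i\mu$ with $\lambda,\mu\in\mathbb R$ and $|\mu|\ge1$.*

The statement in [SY] also assumes $\lambda\ge1$, which we do not need.

### Known proofs

The Euclidean model is due to Kenig, Ruiz and Sogge [KRS]. On a general compact manifold, the dual case $q=p'=\frac{2n}{n-2}$ has several proofs.

* Dos Santos Ferreira, Kenig and Salo [DKS] gave the first. It uses the Hadamard parametrix for the resolvent and the Carleson–Sjölin–Stein oscillatory integral theorem.
* Bourgain, Shao, Sogge and Yao [BSSY] use Sogge's cluster bounds [So], the Hadamard parametrix for the wave equation, and stationary phase.
* Burq, Dos Santos Ferreira and Krupchyk [BDK] use a microlocal factorization and semiclassical Strichartz estimates.
* Cuenin [C] uses the cluster bounds and no parametrix. He reduces microlocally to a first-order evolution equation and applies the Christ–Kiselev lemma. Stefanescu [St] recently extended this method to pseudodifferential operators. Both treat dual exponents.

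For the full range, Shao and Yao use all the tools of [BSSY] and the oscillatory integral theorem as well. Smith [Sm] treats non-dual exponents on manifolds of bounded curvature, using square function estimates for the wave equation.

### What is new

Our contribution is the proof. The cluster bounds alone give the theorem with a loss of $\log|z|$, and the problem is to remove that loss (see Section 5). We keep the scheme of [BSSY]: cut the resolvent into dyadic pieces, bound them uniformly at the exponent $q_c$, and find a summable gain in $L^\infty$. Three changes make the scheme elementary and give the full range.

1. **The pieces are differences of resolvents**, at $\lambda+is$ and $\lambda+2is$. They replace time-localized integrals of the wave group. The resolvent identity factors each piece through $L^2$.
2. **The $L^\infty$ gain comes from one application of Green's formula.** We compare the resolvent with the Euclidean fundamental solution evaluated at the geodesic distance, with no amplitude and no correction terms. Both the main term and the error are estimated by the absolute values of their kernels.
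3. **The source exponent $p$ stays fixed.** The final step is then Hölder's inequality for a single function, and the endpoints need no separate treatment.

Lemma 1 below is a well-known consequence of the cluster bounds (compare [C, St]); we include its proof. The kernel in Lemma 2 is the crudest form of the classical Levi–Hadamard construction. An $L^p\to L^\infty$ bound for dyadic pieces also appears in [SY], where it is interpolated with the oscillatory integral estimate.

## 2. Notation and quoted facts

Write $L=-\Delta_g$ and $R(z)=(L-z^2)^{-1}$ for $\operatorname{Im}z\neq0$. Let $d(x,y)$ be the geodesic distance, and set
$$\sigma(a)=\frac{n-1}2-\frac na .$$
Operators are applied to smooth functions, and $\|T\|_{a\to b}$ is the $L^a\to L^b$ norm. Constants in $\lesssim$ depend only on $(M,g)$ and the Lebesgue exponents. Since $L$ is real and self-adjoint, $R(z)$ equals its transpose. Hence
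$$\|R(z)\|_{a\to b}=\|R(z)\|_{b'\to a'}.\tag{1}$$

We quote three classical facts.

**(A) Cluster bounds** [So]. Let $\Pi_k$ be the spectral projection of $\sqrt L$ for $[k,k+1)$, $k=0,1,2,\dots$. Then
$$\|\Pi_k\|_{2\to a}\lesssim(1+k)^{\sigma(a)},\qquad q_c\le a\le\infty .$$

**(B) The heat kernel** [D, Chapter 5]. For some $c>0$ and all $0<t\le1$,
$$0\le e^{-tL}(x,y)\lesssim t^{-n/2}e^{-c\,d(x,y)^2/t}.$$
By Young's inequality, for $\Lambda\ge1$ the operator $S_\Lambda=e^{-L/\Lambda^2}$ therefore satisfies
$$\|S_\Lambda\|_{a\to b}\lesssim\Lambda^{n/a-n/b},\qquad1\le a\le b\le\infty.\tag{2}$$

**(C) The Euclidean fundamental solution.** Let $\operatorname{Im}z>0$. The decaying fundamental solution $F=F_z(r)$, $r=|x|$, of $-\Delta-z^2$ on $\mathbb R^n$ satisfies
$$F''+\tfrac{n-1}rF'+z^2F=0,\qquad \lim_{r\to0}|\mathbb S^{n-1}|\,r^{n-1}F'(r)=-1.$$
Put $\nu=\frac{n-2}2$, $c_n=\frac i4(2\pi)^{-\nu}$ and $h_\beta(w)=w^\beta H^{(1)}_\beta(w)$, where $H^{(1)}_\beta$ is the Hankel function. Then
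$$F=c_nr^{2-n}h_\nu(zr),\qquad rF'=-c_nr^{2-n}h_{\nu+1}(zr).$$
The first formula also gives $z\partial_zF=(n-2)F+rF'$. For $\beta>0$ and $\operatorname{Im}w>0$, the leading asymptotics at infinity and at zero [DLMF, 10.2.5 and 10.7.7] give $|h_\beta(w)|\le C_\beta(1+|w|)^{\beta-1/2}e^{-\operatorname{Im}w}$. Thus
$$|F|+r|F'|+|z\partial_zF|\lesssim r^{2-n}(1+|z|r)^{\frac{n-1}2}e^{-r\operatorname{Im}z}.\tag{3}$$

Finally, fix $\rho>0$ smaller than the injectivity radius. In geodesic polar coordinates about $x$, the volume element is $J\,r^{n-1}dr\,d\omega$. Here $J=1+O(r^2)$ and $\partial_r\log J=O(r)$, uniformly for $x\in M$ and $r\le\rho$.

## 3. Three lemmas

**Lemma 1.** *Let $a\ge q_c$ with $\sigma(a)\le1$. If $z=\lambda+is$ with $\lambda\ge0$ and $s\ge1$, then*
$$\|R(z)\|_{2\to a}=\|R(z)\|_{a'\to2}\lesssim|z|^{\sigma(a)-1}s^{-1/2}.$$

*Proof.* The equality is (1). For $\tau\in[k,k+1)$ we have $|k\pm z|\le2|\tau\pm z|$, because $s\ge1$. Also $1+k\le2|k+z|$ and $|z|\le|k+z|$. So (A) gives
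$$\|R(z)\Pi_kf\|_a\lesssim\frac{(1+k)^{\sigma(a)}}{|k+z|\,|k-z|}\|\Pi_kf\|_2\lesssim|z|^{\sigma(a)-1}\frac{\|\Pi_kf\|_2}{|k-z|}.$$
Sum over $k$ by Cauchy–Schwarz, using $\sum_k\|\Pi_kf\|_2^2=\|f\|_2^2$ and $\sum_k((k-\lambda)^2+s^2)^{-1}\lesssim s^{-1}$. ∎

**Lemma 2.** *For $\operatorname{Im}z>0$ we have*
$$R(z)=G_z-E_zR(z),\tag{4}$$
*where $G_z$ and $E_z$ are integral operators whose kernels vanish for $r=d(x,y)\ge\rho$ and satisfy*
$$|z\partial_zG_z(x,y)|+|E_z(x,y)|\lesssim r^{2-n}(1+|z|r)^{\frac{n-1}2}e^{-r\operatorname{Im}z}.\tag{5}$$

*Proof.* Fix $\chi\in C_c^\infty((-\rho,\rho))$ equal to $1$ near $0$. For $y\ne x$ define
$$G_z(x,y)=\chi(r)F_z(r),\qquad E_z(x,y)=(L_y-z^2)G_z(x,y).$$
On functions of $r$ we have $\Delta_g=\partial_r^2+(\frac{n-1}r+\partial_r\log J)\partial_r$. The differential equation for $F$ therefore gives
$$E_z(x,y)=-2\chi'F'-\big(\chi''+\tfrac{n-1}r\chi'\big)F-(\partial_r\log J)(\chi F)'.$$
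Since $\chi'$ vanishes near $0$ and $\partial_r\log J=O(r)$, this is $O(|F|+r|F'|)$. So (5) follows from (3).

For $u\in C^\infty(M)$, Green's formula gives
$$\int_{M\setminus B(x,\varepsilon)}\big(G_z(x,\cdot)\,(L-z^2)u-E_z(x,\cdot)\,u\big)=\int_{\partial B(x,\varepsilon)}\big(F\,\partial_ru-F'u\big)$$
for small $\varepsilon$. By (C), the right side tends to $u(x)$ as $\varepsilon\to0$. Both kernels are integrable, so $G_z(L-z^2)u-E_zu=u$. Taking $u=R(z)f$ proves (4). ∎

**Lemma 3.** *Let $1\le s\le\Lambda$. Let $K$ be an integral operator whose kernel vanishes for $r=d(x,y)\ge\rho$ and is bounded in absolute value by*
$$W_s(r)=r^{2-n}(1+\Lambda r)^{\frac{n-1}2}e^{-sr}.$$
*If $1<a<\infty$ and $\sigma(a)<1$, then*
$$\|KS_\Lambda\|_{a'\to\infty}\lesssim\Lambda^{\frac{n-1}2}s^{\sigma(a)-1}.$$

*Proof.* We have $W_s\lesssim r^{2-n}$ for $r\le1/\Lambda$, and $W_s\lesssim\Lambda^{\frac{n-1}2}r^{\frac{3-n}2}e^{-sr}$ for $r\ge1/\Lambda$. Note that $\frac{3-n}2+\frac na=1-\sigma(a)>0$. Hölder's inequality on each of the two regions, followed by (2), gives
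$$
\begin{aligned}
\|KS_\Lambda f\|_\infty&\lesssim\Lambda^{-2}\|S_\Lambda f\|_\infty+\Lambda^{\frac{n-1}2}\Big(\int_0^\infty\big(r^{1-\sigma(a)}e^{-sr}\big)^a\,\frac{dr}r\Big)^{1/a}\|S_\Lambda f\|_{a'}\\
&\lesssim\big(\Lambda^{\frac n{a'}-2}+\Lambda^{\frac{n-1}2}s^{\sigma(a)-1}\big)\|f\|_{a'}.
\end{aligned}
$$
The first term in the last bracket equals $\Lambda^{\frac{n-1}2}\Lambda^{\sigma(a)-1}$. It is at most the second, since $s\le\Lambda$. ∎

## 4. Proof of the theorem

We must show that $\|R(z)\|_{p\to q}\lesssim1$. Since $R(-z)=R(z)$ and $R(\bar z)f=\overline{R(z)\bar f}$, we may assume that $\lambda\ge0$ and $\mu\ge1$.

Both $p'$ and $q$ are at least $q_c$. They cannot both equal $q_c$, because $\frac1{q_c'}-\frac1{q_c}=\frac2{n+1}\ne\frac2n$. The hypotheses are invariant under $(p,q)\mapsto(q',p')$, so by (1) we may assume that $q>q_c$. The endpoint $p=q_c'$ is allowed.

Put $\alpha=\sigma(p')$. The relation $\frac1p-\frac1q=\frac2n$ says that $\sigma(p')+\sigma(q)=1$. Both summands are at least $\sigma(q_c)=1/q_c>0$. Hence
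$$0<\alpha<1,\qquad\sigma(q)=1-\alpha,\qquad\frac nq=\frac{n-3}2+\alpha.\tag{6}$$
In particular $1<p<2<q<\infty$. Lemma 1 applies with $a=p'$, $q$ and $q_c$, and Lemma 3 applies with $a=p'$ and $a=2$.

Set
$$\Lambda=|z|,\qquad S=S_\Lambda,\qquad z_s=\lambda+is .$$
Then $z=z_\mu$, and $\Lambda\le|z_s|\le3\Lambda$ whenever $\mu\le s\le2\Lambda$.

### Step 1. The decomposition

Let $s_j=2^j\mu$, and let $N\ge0$ be the integer with $\Lambda\le s_N<2\Lambda$. Define
$$D_s=\big(R(z_s)-R(z_{2s})\big)S,\qquad\mu\le s\le\Lambda .$$
Apply the identity $w^{-1}=\int_0^Te^{-tw}dt+e^{-Tw}w^{-1}$ with $w=L-z^2$ and $T=\Lambda^{-2}$, and then telescope $R(z)S$. This gives
$$R(z)=\int_0^{\Lambda^{-2}}e^{tz^2}e^{-tL}\,dt+e^{z^2/\Lambda^2}\Big(R(z_{s_N})S+\sum_{j=0}^{N-1}D_{s_j}\Big).\tag{7}$$
All the scalar exponentials here have modulus at most $e$.

By (B), the kernel of the integral is bounded by a constant times
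$$\int_0^\infty t^{-n/2}e^{-c\,d(x,y)^2/t}\,dt=C\,d(x,y)^{2-n}.$$
This term is therefore uniformly bounded from $L^p$ to $L^q$, by the Hardy–Littlewood–Sobolev inequality. Next, $\frac np-\frac n2=\alpha+\frac12$, so Lemma 1, (2) and (6) give
$$\|R(z_{s_N})S\|_{p\to q}\le\|R(z_{s_N})\|_{2\to q}\|S\|_{p\to2}\lesssim\Lambda^{-\alpha-\frac12}\Lambda^{\alpha+\frac12}=1 .$$
It remains to sum the pieces $D_{s_j}$.

### Step 2. A uniform bound in $L^{q_c}$

The resolvent identity gives
$$D_s=(z_s^2-z_{2s}^2)\,R(z_s)R(z_{2s})S,\qquad|z_s^2-z_{2s}^2|\le6s\Lambda .$$
Factor this operator as $L^p\to L^p\to L^2\to L^{q_c}$. By (2) and Lemma 1,
$$\|D_s\|_{p\to q_c}\lesssim s\Lambda\cdot\Lambda^{\sigma(q_c)-1}s^{-\frac12}\cdot\Lambda^{\alpha-1}s^{-\frac12}=\Lambda^{\sigma(q_c)-\sigma(q)}=\Lambda^{\frac nq-\frac n{q_c}}.\tag{8}$$

### Step 3. A gain in $L^\infty$

Since $S$ commutes with the resolvents, (4) gives
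$$D_s=(G_{z_s}-G_{z_{2s}})S-(E_{z_s}S)R(z_s)+(E_{z_{2s}}S)R(z_{2s}).$$
Integrating the bound (5) for $\partial_zG_z$ along the segment from $z_s$ to $z_{2s}$ shows that the kernel of $G_{z_s}-G_{z_{2s}}$ is $O(\frac s\Lambda W_s)$. Lemma 3 with $a=p'$, together with (6), yields
$$\|(G_{z_s}-G_{z_{2s}})S\|_{p\to\infty}\lesssim\frac s\Lambda\,\Lambda^{\frac{n-1}2}s^{\alpha-1}=\Lambda^{\frac nq}\Big(\frac s\Lambda\Big)^\alpha .$$
For $\zeta\in\{z_s,z_{2s}\}$, the kernel of $E_\zeta$ is $O(W_s)$ by (5). Apply Lemma 3 with $a=2$, where $\sigma(2)=-\frac12$, and Lemma 1 with $a=p'$:
$$\|E_\zeta S\|_{2\to\infty}\,\|R(\zeta)\|_{p\to2}\lesssim\Lambda^{\frac{n-1}2}s^{-\frac32}\cdot\Lambda^{\alpha-1}s^{-\frac12}=\Lambda^{\frac nq}s^{-2}.$$
Therefore
$$\|D_s\|_{p\to\infty}\lesssim\Lambda^{\frac nq}\big((s/\Lambda)^\alpha+s^{-2}\big).\tag{9}$$

### Step 4. Summation

Let $\theta=1-q_c/q\in(0,1)$. Apply Hölder's inequality $\|v\|_q\le\|v\|_{q_c}^{1-\theta}\|v\|_\infty^\theta$ to $v=D_sf$, and insert (8) and (9). The total power of $\Lambda$ in front is $\frac nq-(1-\theta)\frac n{q_c}=0$, so
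$$\|D_s\|_{p\to q}\lesssim(s/\Lambda)^{\alpha\theta}+s^{-2\theta}.$$
For $j<N$, the numbers $s_j=2^j\mu$ lie in $[1,\Lambda]$. Summing two geometric series gives
$$\sum_{j=0}^{N-1}\|D_{s_j}\|_{p\to q}\lesssim\frac1{1-2^{-\alpha\theta}}+\frac1{1-2^{-2\theta}} .$$
The right side does not depend on $z$. By (7), the theorem is proved. ∎

## 5. The role of the cluster bounds

The only deep result we quote is (A). It is the same 1988 theorem that is quoted in [BSSY], [SY] and [C], and we do not reprove it. It does not settle the resolvent estimate by itself: an argument that uses only (A), (B) and the size of the multiplier $(\tau^2-z^2)^{-1}$ must lose a logarithm.

Indeed, such an argument would apply equally to $T=|L-z^2|^{-1}$. Take $z=\lambda+i$ with $\lambda\ge2$, and let $M$ be the round sphere. The eigenvalues of $\sqrt L$ are $k+O(1)$, with multiplicities comparable to $k^{n-1}$. So
$$\operatorname{tr}(S_\lambda TS_\lambda)\gtrsim\sum_{\lambda\le k\le2\lambda}\frac{k^{n-1}}{\lambda(1+k-\lambda)}\gtrsim\lambda^{n-2}\log\lambda .$$
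On the other hand, the trace is the integral of the kernel over the diagonal, so (2) gives
$$\operatorname{tr}(S_\lambda TS_\lambda)\le\operatorname{vol}(M)\,\|S_\lambda\|_{q\to\infty}\|T\|_{p\to q}\|S_\lambda\|_{1\to p}\lesssim\lambda^{n-2}\|T\|_{p\to q}.$$
Hence $\|T\|_{p\to q}\gtrsim\log\lambda$.

In [SY] this logarithm is removed by the wave parametrix and oscillatory integral analysis of their Section 2. Here it is removed by (9), which rests on Lemmas 2 and 3.

Step 4 needs $\max(p',q)>q_c$, which always holds in the theorem. The argument does not reach the pair $(q_c',q_c)$. That pair lies off the Sobolev line and is treated in [FS] and [BDK].

## References

[BDK] N. Burq, D. Dos Santos Ferreira, K. Krupchyk, *From semiclassical Strichartz estimates to uniform $L^p$ resolvent estimates on compact manifolds*, Int. Math. Res. Not. (2018); arXiv:1507.02307.

[BSSY] J. Bourgain, P. Shao, C. D. Sogge, X. Yao, *On $L^p$-resolvent estimates and the density of eigenvalues for compact Riemannian manifolds*, Comm. Math. Phys. 333 (2015); arXiv:1204.3927.

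[C] J.-C. Cuenin, *From spectral cluster to uniform resolvent estimates on compact manifolds*, J. Funct. Anal. 286 (2024), 110214; arXiv:2011.07254.

[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[DKS] D. Dos Santos Ferreira, C. E. Kenig, M. Salo, *On $L^p$ resolvent estimates for Laplace–Beltrami operators on compact manifolds*, Forum Math. 26 (2014), 815–849.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[FS] R. L. Frank, L. Schimmer, *Endpoint resolvent estimates for compact Riemannian manifolds*, J. Funct. Anal. 272 (2017); arXiv:1611.00462.

[KRS] C. E. Kenig, A. Ruiz, C. D. Sogge, *Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators*, Duke Math. J. 55 (1987), 329–347.

[Sm] H. F. Smith, *Uniform resolvent estimates on manifolds of bounded curvature*, J. Geom. Anal. 31 (2021).

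[So] C. D. Sogge, *Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds*, J. Funct. Anal. 77 (1988), 123–138.

[St] E. Stefanescu, *Resolvent bounds and eigenvalue estimates of generalized Schrödinger operators with complex potentials on compact manifolds*, arXiv:2609.10127.

[SY] P. Shao, X. Yao, *Uniform Sobolev resolvent estimates for the Laplace–Beltrami operator on compact manifolds*, Int. Math. Res. Not. (2014); arXiv:1209.5689.
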